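\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\at}{\mathbin{\tilde\otimes}}
\newcommand{\aTor}{\widetilde{\operatorname{Tor}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
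\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the torsion of analytic tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of convergent power series in $n$ complex variables. We prove two results on questions of Adamus, Bierstone and Milman:\\
I) For $i\geq1$, every nonzero $i$-th analytic Tor module over $R$ has $R$-torsion if and only if $n\leq i+2$. This settles their question on analytic Tor.\\
II) Torsion in the $n$-th analytic tensor power detects non-flatness for all modules if $n\leq3$, for all maps with reduced equidimensional source if $n\leq5$, and for all maps with normal source if $n\leq7$. This is a partial answer to their question on tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

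This paper concerns two questions of Adamus, Bierstone and Milman \cite[Remark 3.2 and Question 1.11]{ABM} about coherent modules over a smooth complex analytic base of dimension $n\geq1$:

\smallskip\noindent
I) Must a nonzero higher analytic Tor module have torsion over the base? We show that the answer is no, and we find, in each degree, exactly the dimensions in which it is yes, see Theorems \ref{thm:Tor} and \ref{thm:powers}.

\smallskip\noindent
II) Must the $n$-th analytic tensor power of a non-flat module have torsion over the base? We prove this for $n\leq3$, and for larger $n$ under a depth condition, see Theorem \ref{thm:flat}. We also prove its derived version for every $n$, see Theorem \ref{thm:derived}.

\smallskip
Both questions originate in the theorem of Auslander \cite{Au} and Lichtenbaum \cite{Li}: a finite module over a regular local ring of dimension $n$ is free as soon as its $n$-th tensor power is torsion-free. Vasconcelos \cite{Va} and Kwieci\'nski \cite{Kw} began its extension to non-finite morphisms. Over smooth algebraic bases this was carried out in \cite{GK,ABM,AI}. For analytic maps, the criteria of \cite{GK,ABM} produce a component with nowhere dense image. By Osgood's example \cite{Os}, such an image need not lie in any proper analytic germ, so these criteria do not produce torsion.

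\bigskip

Let $R=\C\{y_1,\ldots,y_n\}$. An $R$-module $F$ is \emph{almost finite} if it is a finite module over $R\{x\}$ for some variables $x=(x_1,\ldots,x_m)$. A nonzero element of $F$ is \emph{vertical} if a representative of its support has nowhere dense image in $\C^n$. We say that $F$ \emph{has torsion} if some nonzero element of $F$ is killed by a nonzero element of $R$. Such an element is vertical. We write $\at$ for the analytic tensor product over $R$, and $\aTor_i(M_1,\ldots,M_k)$ for its derived functors, see \S\ref{ssec:Tor}. The main theorem of \cite{ABM} states that
\[
F\text{ is flat over }R\iff F^{\at n}\text{ has no vertical elements.}
\]
A key fact in its proof is that all nonzero elements of $\aTor_i(M,N)$ are vertical when $i\geq1$. Question I) asks whether at least one of them is a torsion element. Our first result is the complete answer:

\begin{theorem}\label{thm:Tor}
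Let $i\geq1$.
\begin{itemize}
\item[i)] If $n\leq i+2$, then for all almost finite $R$-modules $M$ and $N$, the module $\aTor_i(M,N)$ is zero or has torsion.
\item[ii)] If $n\geq i+3$, there is a regular local analytic $R$-algebra $S$ such that $\aTor_i(S,S)$ is nonzero and torsion-free.
\end{itemize}
\end{theorem}

The proof is in \S\ref{sec:Tor}. In higher dimension, torsion can be absent in all degrees at once, degree zero included, for any prescribed number of factors:

\begin{theorem}\label{thm:powers}
Let $k\geq2$ and $n=2k+2$. There is a regular local analytic $R$-algebra $S$ of dimension $n-2$ such that, with $k$ factors, $\aTor_1(S,\ldots,S)\neq0$ and $\aTor_i(S,\ldots,S)$ is torsion-free for every $i\geq0$. In particular $S^{\at k}$ is torsion-free, although every nonzero element of $S$ is vertical.
\end{theorem}

The construction, given in \S\ref{sec:powers}, uses Gabrielov's method \cite{Ga} for producing divergent relations between convergent series.

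\medskip

We turn to question II), which is also recorded as open in \cite{AS}. It is known that a non-flat module has torsion in \emph{some} analytic tensor power \cite[\S1.2]{ABM}. For $F=\OO_{X,\xi}$ with $X$ reduced and equidimensional, Adamus obtained the exponent $n$ under additional hypotheses \cite{Ad2,Ad3}: if $n<3$, if the map is Nash, if $X$ is Cohen--Macaulay, or if the singular locus of $X$ is sent into a proper analytic germ. Recall that $F$ satisfies Serre's condition $(S_l)$ if $\depth F_\pp\geq\min(l,\dim F_\pp)$ for all primes $\pp\subset R\{x\}$ in its support.

\begin{theorem}\label{thm:flat}
Let $F$ be an almost finite $R$-module and let $k\geq n$. Assume one of the following:
\begin{itemize}
\item[i)] $n\leq3$;
\item[ii)] $n\leq5$ and $F$ has no vertical elements;
\item[iii)] $F$ has equidimensional support and satisfies $(S_l)$ for some integer $l\geq0$ with $l>n-2\sqrt n$;
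\item[iv)] the image in $\C^n$ of the non-flat locus of $F$ has dimension at most $2$;
\item[v)] $F$ has flat dimension at most $1$ over $R$.
\end{itemize}
Then $F$ is flat over $R$ if and only if $F^{\at k}$ is torsion-free.
\end{theorem}

Reduced rings satisfy $(S_1)$ and normal rings satisfy $(S_2)$, so case iii) gives:

\begin{corollary}
Let $\varphi:(X,\xi)\to(\C^n,0)$ be a morphism of complex analytic germs. Suppose that $X$ is reduced and equidimensional and $n\leq5$, or that $X$ is normal and $n\leq7$. Then $\varphi$ is flat if and only if $\OO_{X,\xi}^{\at n}$ is torsion-free.
\end{corollary}

We do not settle question II) for arbitrary modules when $n\geq4$, and Remark \ref{rk:limit} shows where our argument stops. All restrictions disappear if the higher Tor modules are included in the test:

\begin{theorem}\label{thm:derived}
Let $F$ be a non-flat almost finite $R$-module and let $k\geq n$. Let $s$ be the largest integer such that $T=\aTor_s(F,\ldots,F)$, with $k$ factors, is nonzero. Then $T$ has torsion. If $s\geq1$, then a nonzero element of $R$ kills all of $T$.
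\end{theorem}

Theorems \ref{thm:flat} and \ref{thm:derived} are proved in \S\ref{sec:flat}. The plan is to work at the generic point of $V^k$, where $V$ is a well chosen irreducible subset of the central fibre. The depth formula expresses Tor at this point in terms of fibre dimensions, and the largest fibres lie over the zeros of a single element of $R$. The use of the largest fibres is due to Adamus \cite{Ad1}, who applied it to openness. To pass from $\aTor_1$ to the tensor product we use a lemma of Huneke and Wiegand, as Avramov and Iyengar do in the algebraic case \cite{AI}. The main new step is Proposition \ref{prop:generic}.

\section{Preliminaries in analytic geometry and homological algebra}

\subsection{Ranks and dense germs}
All germs are complex analytic and are taken at the origin unless another point is named. When we speak of points, we use sufficiently small representatives. The projection $\C^n\times\C^m\to\C^n$ is denoted by $\pi$ for every $m$. The \emph{fibres} of a germ $Z\subset\C^n\times\C^m$ are those of $\pi|_Z$, and $Z\cap\pi^{-1}(0)$ is the \emph{central fibre}.

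\begin{definition}
Let $W\subset\C^n\times\C^m$ be an irreducible germ. Its \emph{rank} $r(W)$ is the generic rank of $\pi|_W$, that is, the dimension of $\pi(W)$. We call $W$ \emph{dense} if $R\to\OO_W$ is injective.
\end{definition}

We use the following standard facts, see \cite[Ch. V, \S3]{Lo}. Every fibre of an irreducible $W$ has dimension at least $\dim W-r(W)$ at each of its points, with equality at a general point of $W$. For any $Z$ and $e$, the points of $Z$ where the fibre has dimension at least $e$ form an analytic subset. If there is a morphism $W\to W'$ of irreducible germs over $\C^n$, then $r(W)\leq r(W')$, and $W'$ is dense whenever $W$ is.

The \emph{associated germs} of a finite $R\{x\}$-module are the zero sets of its associated primes. The module has a vertical element if and only if some associated germ has rank less than $n$. It has torsion if and only if some associated germ is not dense. It is killed by a nonzero element of $R$ if and only if no associated germ is dense.

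\begin{lemma}[cf. {\cite[\S4]{ABM}}]\label{lem:g}
Let $Z\subset\C^n\times\C^m$ be a germ whose central fibre has dimension $e$. If $\dim Z<n+e$, there is a nonzero $g\in R$ such that the fibres of $Z$ over $\{g\neq0\}$ are empty or of dimension less than $e$.
\end{lemma}

\begin{proof}
Choose a linear map $\ell:\C^m\to\C^e$ such that $(\pi,\ell):Z\to\C^n\times\C^e$ is finite. Its image is a proper analytic germ, so it lies in the zero set of a nonzero series $h(y,z)=\sum_\beta h_\beta(y)z^\beta$. Let $g$ be a nonzero coefficient $h_\beta$. If $g(y)\neq0$, then $\ell$ sends the fibre over $y$, with finite fibres, into the zero set of the nonzero function $h(y,\cdot)$.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $W$ be irreducible and dense, with $r(W)<n$. The dimension $e$ of its central fibre satisfies $\dim W-r(W)<e<\dim W$. In particular $r(W)\geq2$.
\end{corollary}

\begin{proof}
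We have $\dim W\leq r(W)+e<n+e$, so Lemma \ref{lem:g} applies. Since $g$ does not vanish identically on $W$, the general fibre has dimension less than $e$. Finally $e<\dim W$, because $W\not\subset\pi^{-1}(0)$.
\end{proof}

\subsection{The depth formula and Koszul homology}
The next lemma is a classical form of the depth formula, cf. \cite{Au,Jo}.

\begin{lemma}\label{lem:depth}
Let $B$ be a regular local ring, let $N_1,\ldots,N_k$ be finite $B$-modules, and let $C$ be the tensor product of free resolutions of the $N_a$. For a prime $\pp$ in the support of all the $N_a$, set
\[
\e(\pp)=\sum_{a=1}^k\pd_{B_\pp}(N_a)_\pp-\hgt\pp,\qquad
s(\pp)=\max\{i\mid H_i(C)_\pp\neq0\}.
\]
Then $\e(\pp)\leq s(\pp)$, with equality if and only if $\pp$ is associated to $H_{s(\pp)}(C)$.
\end{lemma}

\begin{proof}
Localize at $\pp$, take the resolutions minimal, and put $d=\hgt\pp$ and $s=s(\pp)$. Let $K$ be the Koszul resolution of the residue field. By minimality, the top nonzero homology of $K\otimes C$ is in degree $\sum_a\pd N_a$. The spectral sequence
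\[
H_u(K\otimes H_v(C))\Longrightarrow H_{u+v}(K\otimes C)
\]
vanishes for $u>d$ and for $v>s$. Hence $K\otimes C$ has no homology above degree $d+s$, and its homology in degree $d+s$ is the socle of $H_s(C)$.
\end{proof}

We also need two known properties of Koszul homology. Both are recalled in \cite[\S\S1--2]{AI}.

\begin{lemma}[{\cite[2.6]{AB}, \cite[6.3]{HW}}]\label{lem:Koszul}
Let $L$ be a finite module over a Noetherian local ring, and let $\mathbf t$ be a finite sequence in the maximal ideal.
\begin{itemize}
\item[i)] If $H_i(\mathbf t;L)=0$, then $H_j(\mathbf t;L)=0$ for all $j\geq i$.
\item[ii)] If $H_1(\mathbf t;L)$ is nonzero and of finite length, then $\depth H_0(\mathbf t;L)=0$.
\end{itemize}
\end{lemma}

\subsection{Analytic Tor modules}\label{ssec:Tor}
Let $M$ be a finite $R\{x\}$-module. For $q\geq0$ we set
\[
Z_q(M)=\bigcup_{j\geq q}\Supp\operatorname{Ext}^j_{R\{x\}}(M,R\{x\}).
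\]
An irreducible germ with ideal $\pp$ lies in $Z_q(M)$ if and only if $M_\pp\neq0$ and $\pd M_\pp\geq q$. In particular $Z_0(M)=\Supp M$ and $\codim Z_q(M)\geq q$.

Now let $M_a$ be a nonzero finite module over $A_a=R\{x^a\}$, where $x^a$ is a set of $m_a$ variables, for $a=1,\ldots,k$. Put $B=R\{x^1,\ldots,x^k\}$. Choose finite free resolutions $L_a$ of $M_a$ over $A_a$, and set
\[
C=\bigotimes_{a=1}^k(L_a\otimes_{A_a}B),\qquad \aTor_i(M_1,\ldots,M_k)=H_i(C),
\]
where the outer product is over $B$. In degree zero this is $M_1\at\cdots\at M_k$, and for $k=2$ these are the modules of \cite{GK,ABM}. On representatives, $C$ becomes a complex of coherent sheaves. Its homology at a point is the analytic Tor of the corresponding stalks.

Let $p_a(y,x^1,\ldots,x^k)=(y,x^a)$. The support of $M_1\at\cdots\at M_k$ is the fibre product $\bigcap_ap_a^{-1}(\Supp M_a)$.

\begin{definition}[Excess]
Let $W$ be an irreducible germ in this fibre product, and let $q_a$ be the largest integer with $p_a(W)\subset Z_{q_a}(M_a)$. The \emph{excess} of $W$ is
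\[
\e(W)=\sum_aq_a-\codim W=\sum_a(q_a-m_a)-n+\dim W.
\]
\end{definition}

Since $B$ is flat over each $A_a$, this is the number of Lemma \ref{lem:depth} for the modules $N_a=M_a\otimes_{A_a}B$.

\begin{lemma}\label{lem:support}
Write $T_i=\aTor_i(M_1,\ldots,M_k)$, and let $i\geq0$.
\begin{itemize}
\item[i)] $\Supp T_{i+1}\subset\Supp T_i$.
\item[ii)] If $\e(W)\geq i$, then $W\subset\Supp T_i$. Every irreducible component of $\Supp T_i$ has excess at least $i$.
\item[iii)] Every irreducible component of $\Supp T_1$ is an associated germ of $T_0$.
\item[iv)] If $\e(W)\geq0$ and $W\not\subset\Supp T_1$, then $W$ is an associated germ of $T_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each factor its own copy $y^a$ of the variables $y$. Let $C'$ be the tensor product of the $L_a$ over $B'=\C\{y^1,x^1,\ldots,y^k,x^k\}$. A product $\prod_aZ_{q_a}(M_a)$ has codimension at least $\sum_aq_a$, so $\e(\pp)\leq0$ for all primes of $B'$ in the support of $C'$. Applying Lemma \ref{lem:depth} to an associated prime of the top homology, we see that $C'$ is a resolution of $L=H_0(C')$. The ring $B$ is the quotient of $B'$ by the regular sequence $\mathbf t$ formed by the entries of $y^a-y^1$, $a\geq2$. Therefore
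\[
T_i=\Tor_i^{B'}(L,B)=H_i(\mathbf t;L).
\]
Assertions i) and iii) now follow from Lemma \ref{lem:Koszul} by localization. The first part of ii) follows from i) and Lemma \ref{lem:depth}. If $\pp$ is a minimal prime of $T_i$, then $s(\pp)\geq i$, and $\pp$ is a minimal prime of $T_{s(\pp)}$ by i). So $\e(\pp)=s(\pp)\geq i$. In iv) we have $0\leq\e(\pp)\leq s(\pp)=0$, which is the case of equality in Lemma \ref{lem:depth}.
\end{proof}

\section{Flat dimension and generic points of fibres}

\subsection{The loci of given flat dimension}
Let $F$ be a nonzero finite module over $R\{x_1,\ldots,x_m\}$, represented by a coherent sheaf $\FF$. For $\xi\in\Supp\FF$ and $\eta=\pi(\xi)$, the flat dimension of $\FF_\xi$ over $\OO_{\C^n,\eta}$ is
\[
\fd(\xi)=\max\{i\mid\Tor_i^{\OO_{\C^n,\eta}}(\FF_\xi,\C)\neq0\},
\]
see \cite[\S3]{ABM}. Apply Lemma \ref{lem:depth} to $\FF_\xi$ and to the local ring of $\pi^{-1}(\eta)$, which has projective dimension $n$ at each prime of its support. The top degree of Tor is the maximum of $\e$, so
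\begin{equation}\label{eq:fd}
\fd(\xi)=\max\big\{q+\dim_\xi\big(Z_q(F)\cap\pi^{-1}(\eta)\big)-m\ \big|\ q\geq0,\ \xi\in Z_q(F)\big\}.
\end{equation}
Consequently the sets
\[
\Sigma_j=\Sigma_j(F)=\{\xi\in\Supp\FF\mid\fd(\xi)\geq j\},\qquad j\geq0,
\]
are analytic. The set $\Sigma_1$ is the non-flat locus.

\begin{lemma}\label{lem:rank}
Let $A$ be an irreducible component of $\Sigma_j$, with ideal $\pp$. Then
\[
r(A)\leq n-j-\depth F_\pp.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fd}, for some $q$ the germ $A$ is a component of the set of points where the fibre of $Z_q(F)$ has dimension at least $m+j-q$. The fibres of this set have dimension at least $m+j-q$ at each of their points. Looking at a general point of $A$, which lies in no other component, we get
\[
r(A)\leq\dim A-(m+j-q)=n-j-(\codim A-q).
\]
It remains to note that $q\leq\pd F_\pp=\codim A-\depth F_\pp$.
\end{proof}

\begin{lemma}\label{lem:top}
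If $p=\fd(0)\geq1$, then a nonzero element of $R$ vanishes on $\Sigma_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:fd}, the central fibre of $Z_q(F)$ has dimension at most $m+p-q$. If the inequality is strict, it is strict for the nearby fibres too. If it is an equality, then Lemma \ref{lem:g} applies to $Z_q(F)$, because $\dim Z_q(F)\leq n+m-q$ and $p\geq1$. The product of the finitely many functions so obtained vanishes on $\Sigma_p$.
\end{proof}

\subsection{Excess in fibre products}
We return to the modules $M_1,\ldots,M_k$ of \S\ref{ssec:Tor}.

\begin{lemma}\label{lem:excess}
Let $W$ be an irreducible germ in the support of $M_1\at\cdots\at M_k$. Let $j_a$ be the largest integer with $p_a(W)\subset\Sigma_{j_a}(M_a)$. Then
\[
j_a\leq n-r(W)\quad\text{for all }a,\qquad\text{and}\qquad\e(W)\leq\sum_{a=1}^kj_a-\big(n-r(W)\big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{lem:rank}. Let $w$ be a general point of $W$. The flat dimension of $M_a$ at $p_a(w)$ is $j_a$. By \eqref{eq:fd}, the fibre of $Z_{q_a}(M_a)$ has dimension at most $m_a+j_a-q_a$ at $p_a(w)$. The fibre of $W$ through $w$ lies in the product of these fibres. Hence $\dim W-r(W)\leq\sum_a(m_a+j_a-q_a)$, which is the second inequality.
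\end{proof}

\begin{remark}\label{rk:flat}
Two standard facts follow. If $M$ is flat, then $\aTor_1(N,M)=0$ for every almost finite $N$, since no germ has positive excess. If all the $M_a$ are flat, their higher Tor modules vanish for the same reason. Then every associated germ $W$ of their product has $0=\e(W)\leq r(W)-n$, so the product is torsion-free.
\end{remark}

We write $T_i^k(F)$ for $\aTor_i(F,\ldots,F)$ with $k$ factors. If $V$ is an irreducible germ in the central fibre of $Z_q(F)$, then $V^k$ is an irreducible germ in the central fibre of $\Supp F^{\at k}$, and
\begin{equation}\label{eq:Vk}
\e(V^k)\geq k(q+\dim V-m)-n.
\end{equation}

All cases of Theorem \ref{thm:flat} will be deduced with the help of the following condition on $F$:
\begin{itemize}
\item[$(*)$] For every $j\geq1$, every dense irreducible component $A$ of $\Sigma_j$ satisfies
\[
r(A)\leq2\qquad\text{or}\qquad(j+1)\big(r(A)-1\big)<n.
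\]
\end{itemize}

\begin{proposition}\label{prop:generic}
Suppose that $F$ is not flat and satisfies $(*)$. Let $V$ be an irreducible component of maximal dimension of the central fibre of $\Sigma_1$. Then, for every $k\geq1$, no dense irreducible component of $\Supp T_1^k(F)$ contains $V^k$.
\end{proposition}

We defer the proof to \S\ref{sec:generic} and draw the main consequence.

\begin{theorem}\label{thm:star}
If $F$ is not flat and satisfies $(*)$, then $F^{\at k}$ has torsion for every $k\geq n$.
\end{theorem}

\begin{proof}
Take $V$ as in Proposition \ref{prop:generic}. By \eqref{eq:fd}, the central fibre of $\Sigma_1$ is the union of those components $V'$ of the central fibres of the $Z_q(F)$ for which $q+\dim V'-m\geq1$. So $V$ is one of them, and \eqref{eq:Vk} gives $\e(V^k)\geq k-n\geq0$.

If $V^k\not\subset\Supp T_1^k(F)$, then $V^k$ is an associated germ of $F^{\at k}$ by Lemma \ref{lem:support} iv). It lies over the origin, so it is not dense. Otherwise, let $W$ be an irreducible component of $\Supp T_1^k(F)$ containing $V^k$. It is an associated germ of $F^{\at k}$ by Lemma \ref{lem:support} iii), and it is not dense by Proposition \ref{prop:generic}.
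\end{proof}

\section{Proof of Theorem \ref{thm:Tor}}\label{sec:Tor}

\subsection{The case $n\leq i+2$}
Put $M_1=M$ and $M_2=N$, and assume that $T=\aTor_i(M_1,M_2)$ is nonzero. We show that some irreducible component of $\Supp T$ is not dense. Let $W$ be a component of maximal dimension. We may assume that $W$ is dense.

Write $r=r(W)$. By Lemmas \ref{lem:support} ii) and \ref{lem:excess},
\[
1\leq i\leq\e(W)\leq j_1+j_2-(n-r)\leq n-r.
\]
So $r<n$, and $r\geq2$ by Corollary \ref{cor:dense}. Since $n\leq i+2$, this forces
\[
r=2,\qquad i=j_1=j_2=n-2.
\]
For $a=1,2$, let $W_a$ be an irreducible component of $\Sigma_{n-2}(M_a)$ containing $p_a(W)$. It is dense and has rank at least $2$. By Lemma \ref{lem:rank}, its rank is exactly $2$, and $M_a$ has depth zero at its ideal. Thus $W_a\subset Z_{c_a}(M_a)$, where $c_a=n+m_a-\dim W_a$.

By Corollary \ref{cor:dense}, the central fibre of $W_a$ has an irreducible component $V_a$ of dimension $\dim W_a-1$. We get
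\[
\e(V_1\times V_2)\geq\sum_{a=1}^2(c_a-m_a+\dim V_a)-n=2(n-1)-n=i.
\]
Hence $V_1\times V_2\subset\Supp T$ by Lemma \ref{lem:support} ii).

By Lemma \ref{lem:g}, there is a nonzero $g\in R$ such that the fibres of $W_a$ over $\{g\neq0\}$ have dimension at most $\dim V_a-1$, for $a=1,2$. Since $W$ is dense, $g$ is nonzero at a general point of $W$. Therefore
\[
\dim W\leq2+(\dim V_1-1)+(\dim V_2-1)=\dim(V_1\times V_2).
\]
By the choice of $W$, the germ $V_1\times V_2$ is an irreducible component of $\Supp T$. It lies over the origin, so $T$ has torsion. \qed

\subsection{The case $n\geq i+3$}\label{ssec:example}
Suppose first that $n=i+3$. Fix real numbers $\la_1,\ldots,\la_i$ that are linearly independent over $\Q$. We use the following variant of Osgood's map:
\[
\psi(s,t,u)=(s,\ t,\ su,\ te^{\la_1u},\ \ldots,\ te^{\la_iu}).
\]

\begin{claim}\label{cl:osgood}
The morphism $\psi^*:R\to\C\{s,t,u\}$ is injective.
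\end{claim}

\begin{proof}
The coefficient of $s^bt^c$ in $\psi^*(\sum h_\alpha y^\alpha)$ is the finite sum
\[
\sum h_\alpha\,u^{\alpha_3}\exp\big((\la_1\alpha_4+\cdots+\la_i\alpha_n)u\big)
\]
over the $\alpha$ with $\alpha_1+\alpha_3=b$ and $\alpha_2+\alpha_4+\cdots+\alpha_n=c$. Distinct such $\alpha$ give distinct functions of the form $u^je^{\mu u}$, and these are linearly independent.
\end{proof}

Let $S=\C\{s,t,v\}$, with the $R$-algebra structure defined by
\[
\varphi(s,t,v)=\psi(s,t,vs+v^2t).
\]
The Koszul complex on $y-\varphi(s,t,v)$ resolves $S$ over $R\{s,t,v\}$. So $\aTor_\bullet(S,S)$ is the Koszul homology of the $n$ entries of $\varphi(s,t,v)-\varphi(s',t',v')$. The first two entries are $s-s'$ and $t-t'$. They form a regular sequence with quotient $B=\C\{s,t,v,v'\}$. In $B$, set
\[
\delta=(vs+v^2t)-(v's+v'^2t)=(v-v')\big(s+(v+v')t\big).
\]
The remaining entries become $s\delta$ and $i$ unit multiples of $t\delta$. An invertible matrix over $B$ turns them into $(s\delta,t\delta,0,\ldots,0)$, with $i-1$ zeros. Hence
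\[
\aTor_\bullet(S,S)\simeq H_\bullet(s\delta,t\delta;B)\otimes_\C\textstyle\bigwedge^\bullet\C^{i-1}.
\]
The Koszul complex on $(s\delta,t\delta)$ has $H_2=0$. Its $1$-cycles are the multiples of $(t,-s)$, and its $1$-boundaries are the multiples of $\delta(t,-s)$. It follows that
\[
\aTor_i(S,S)\simeq B/(\delta).
\]
This module is nonzero. Its associated germs are $\{v=v'\}$ and $\{s=-(v+v')t\}$. On these germs the map to $\C^n$ is the composite of $\psi$ with, respectively,
\[
(s,t,v)\longmapsto(s,t,vs+v^2t)\quad\text{and}\quad(t,v,v')\longmapsto\big(-(v+v')t,\ t,\ -vv't\big).
\]
Both maps have generic rank $3$, so they induce injections of $\C\{s,t,u\}$. By Claim \ref{cl:osgood} both germs are dense, and $\aTor_i(S,S)$ is torsion-free.

If $n>i+3$, take the product of $\varphi$ with the identity map in $n-i-3$ new variables $z$. The same computation gives $B\{z\}/(\delta)$. The two injections persist, as one sees by expanding in powers of $z$. \qed

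\section{Proof of Theorem \ref{thm:powers}}\label{sec:powers}

We first build a family of linear subspaces of codimension two in $\C^{n-1}$, and then place it inside a divergent formal hypersurface of $\C^n$.

Let $d=2k+1=n-1$ and $w=(w_0,\ldots,w_{2k})$, and write $R=\C\{w,z\}$. Fix real numbers $\la_1,\ldots,\la_{2k}$ that are linearly independent over $\Q$. Set
\[
P_1(w,v)=w_0+\sum_{a=1}^kw_ae^{\la_av},\qquad
P_2(w,v)=w_0+\sum_{a=k+1}^{2k}w_ae^{\la_av},
\]
and $S=\C\{w,v\}/(P_1,P_2)$. Let $w'$ denote the $d-2$ variables other than $w_k$ and $w_{2k}$. The equations express $w_k$ and $w_{2k}$ as linear forms in $w'$ whose coefficients are entire functions of $v$. So $S=\C\{w',v\}$ is regular of dimension $n-2$.

\begin{lemma}[cf. \cite{Ga}]\label{lem:divergent}
There is a divergent series $g\in\C[[w]]$ with $g(0)=0$ whose image $h$ in $\widehat S=\C[[w',v]]$ is convergent.
\end{lemma}

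\begin{proof}
Let $\nu_j=\lfloor j^2/d^2\rfloor$ for $j\geq1$. The image in $S$ of a form of degree $j$ in $w$ is a form of degree $j$ in $w'$ with coefficients entire in $v$. Divisibility of this image by $v^{\nu_j}$ amounts to
\[
\nu_j\binom{j+d-3}{d-3}<\binom{j+d-1}{d-1}
\]
linear conditions. So there is a nonzero form $g_j$ of degree $j$ whose image $h_j$ is divisible by $v^{\nu_j}$. We scale it so that the largest modulus of its coefficients is $1$. There is a constant $K$, independent of $j$, such that $|h_j|\leq K^j$ on the closed unit polydisc in $(w',v)$. By the Schwarz lemma, $|h_j|\leq K^j2^{-\nu_j}$ on the part where $|v|\leq1/2$. Thus $g=\sum_jj!\,g_j$ diverges, while $h=\sum_jj!\,h_j$ converges.
\end{proof}

We make $S$ an $R$-algebra by sending $z$ to $h$. Let $B=\C\{w,v_1,\ldots,v_k\}$, and let $\mathbf P$ be the sequence of the $2k$ elements $P_b(w,v_a)$, for $b=1,2$ and $a=1,\ldots,k$.

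\begin{lemma}\label{lem:prime}
There is a prime ideal $\qq\subset B$ containing $\mathbf P$ such that:
\begin{itemize}
\item[i)] every associated prime of every $H_i(\mathbf P;B)$ is contained in $\qq$;
\item[ii)] the morphism $\C[[w]]\to\widehat B/\qq\widehat B$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Weierstrass division to $P_b(w,T)$ and the polynomial $\prod_a(T-v_a)$, and write the remainder as $\sum_{j=0}^{k-1}p_{b,j}(T-v_1)^j$. The $p_{b,j}\in B$ are linear in $w$. At $v_1=\cdots=v_k=0$ they are the Taylor coefficients of $P_b(w,T)$ at $T=0$. By the Vandermonde determinant, the functions
\[
w_0,\quad v_1,\quad (p_{b,j})_{b,j},\quad v_2-v_1,\ \ldots,\ v_k-v_1
\]
form a coordinate system. Thus $B=B_0\{w_0,v_1\}$, where $B_0$ is the ring of convergent series in the $p_{b,j}$ and the $v_a-v_1$. We take $\qq=\mm_{B_0}B$.

The elements $P_b(w,v_a)=\sum_jp_{b,j}(v_a-v_1)^j$ lie in $\mm_{B_0}$. By flatness,
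\[
H_i(\mathbf P;B)=H_i(\mathbf P;B_0)\otimes_{B_0}B.
\]
Primes of $B_0$ extend to primes of $B_0\{w_0,v_1\}$. So the associated primes of this module are extended from $B_0$, which proves i).

On the zero set of $\qq$, all the $v_a$ are equal and both $P_b(w,\cdot)$ vanish to order at least $k$ at $v_1$. Solving these linear equations gives
\[
w_a=c_aw_0e^{-\la_av_1}\quad\text{in }B/\qq=\C\{w_0,v_1\},\qquad
c_a=-\prod_{a'}\frac{\la_{a'}}{\la_{a'}-\la_a}\neq0.
\]
Here $a'$ runs over the other indices in the block $\{1,\ldots,k\}$ or $\{k+1,\ldots,2k\}$ containing $a$. The monomials of degree $j$ in $w$ are therefore sent to nonzero multiples of functions $w_0^je^{\mu v_1}$ with distinct $\mu$. This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
The Koszul complex on $(P_1,P_2,z-h)$ resolves $S$ over $R\{v\}$. Put $h^{(a)}=h(w',v_a)$. Then $T_\bullet^k(S)$ is the Koszul homology of
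\[
\big(\mathbf P,\ z-h^{(1)},\ \ldots,\ z-h^{(k)}\big)
\]
on $B\{z\}$. Each $h^{(a)}$ is congruent to $g$ modulo $(\mathbf P)\widehat B$. Hence
\[
h^{(a)}-h^{(1)}\in(\mathbf P)\widehat B\cap B=(\mathbf P)B.
\]
Elementary operations turn the sequence into $(\mathbf P,z-h^{(1)},0,\ldots,0)$, and so
\[
T_\bullet^k(S)\simeq H_\bullet(\mathbf P;B)\otimes_\C\textstyle\bigwedge^\bullet\C^{k-1},
\]
where $z$ acts as $h^{(1)}$. Since $k\geq2$ and $H_0(\mathbf P;B)\neq0$, we have $T_1^k(S)\neq0$.

By Lemma \ref{lem:prime} i), it remains to prove that $R\to B/\qq$ is injective. Suppose that $\Phi(w,z)\neq0$ lies in the kernel. We have $h^{(1)}\equiv g$ modulo $\qq\widehat B$, so $\Phi(w,g(w))=0$ by Lemma \ref{lem:prime} ii). The equation $\Phi(w,z)=0$ has only finitely many solutions $\gamma$ in the maximal ideal of $\C[[w]]$, because the series $z-\gamma$ are pairwise non-associate prime divisors of $\Phi$. By Artin's theorem \cite{Ar}, each such solution is a $(w)$-adic limit of convergent solutions. So $g$ is convergent, a contradiction.
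\end{proof}

\section{Proof of Theorems \ref{thm:flat} and \ref{thm:derived}}\label{sec:flat}

We begin with the case where the central fibre of the support is too large. The statement is essentially due to Adamus.

\begin{lemma}[cf. {\cite{Ad1}, \cite[Prop. 4.2]{ABM}}]\label{lem:open}
Let $e$ be the dimension of the central fibre of $Z=\Supp F$. If $\dim Z<n+e$, then $F^{\at k}$ has torsion for every $k\geq n$.
\end{lemma}

\begin{proof}
Let $V$ be a component of dimension $e$ of the central fibre. Let $W$ be an irreducible component of $\Supp F^{\at k}$ containing $V^k$. If $W$ were dense, it would contain $V^k$ strictly, and Lemma \ref{lem:g} would give
\[
ke+1\leq\dim W\leq n+k(e-1).
\]
This is impossible for $k\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
If $F$ is flat, then $F^{\at k}$ is torsion-free by Remark \ref{rk:flat}. Assume that $F$ is not flat. By Theorem \ref{thm:star}, it suffices to check $(*)$. This is immediate in case iv). In case v), the set $\Sigma_1$ has no dense component by Lemma \ref{lem:top}, and $\Sigma_2$ is empty.

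For the other cases, consider an integer $l\geq0$ with $l>n-2\sqrt n$, and suppose that
\begin{equation}\label{eq:l}
\depth F_\pp\geq l\quad\text{whenever $\pp$ is the ideal of a component of some $\Sigma_j$, $j\geq1$.}
\end{equation}
Let $A$ be a component of $\Sigma_j$ with $r(A)\geq3$. Lemma \ref{lem:rank} gives $(j+1)+(r(A)-1)\leq n-l$, and therefore
\[
(j+1)\big(r(A)-1\big)\leq\frac{(n-l)^2}{4}<n.
\]
So \eqref{eq:l} implies $(*)$.

In case i), take $l=0$. In case ii), take $l=1$. The components of $\Sigma_j$ have rank less than $n$ by Lemma \ref{lem:rank}, so they are not associated germs of $F$, and \eqref{eq:l} holds.

In case iii), let $c$ be the codimension of $\Supp F$ in $\C^n\times\C^m$. By Lemma \ref{lem:open}, we may assume that the central fibre of $\Supp F$ has dimension at most $m-c$. The same then holds for the nearby fibres, and \eqref{eq:fd} gives $\Sigma_1\subset Z_{c+1}(F)$. For $\pp$ as in \eqref{eq:l}, we get
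\[
\depth F_\pp=\hgt\pp-\pd F_\pp<\hgt\pp-c=\dim F_\pp,
\]
where the last equality uses equidimensionality. Condition $(S_l)$ now yields \eqref{eq:l}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
Let $p=\fd(0)\geq1$. By \eqref{eq:fd}, the central fibre of some $Z_q(F)$ has a component $V$ with $q+\dim V-m=p$. By Lemma \ref{lem:depth} and \eqref{eq:Vk},
\[
s\geq\e(V^k)\geq kp-n\geq0.
\]
If $s=0$, then $V^k$ is an associated germ of $T$ by Lemma \ref{lem:support} iv), so $T$ has torsion.

Let $s\geq1$, and suppose that $T$ has a dense associated germ $W$. Then $\e(W)=s$ by Lemma \ref{lem:depth}. In Lemma \ref{lem:excess} some $j_a$ must be positive, so $r(W)\leq n-1$. Since $W$ is dense, Lemma \ref{lem:top} gives $j_a\leq p-1$ for all $a$. Hence
\[
s\leq k(p-1)-1<kp-n,
\]
a contradiction. So no associated germ of $T$ is dense.
\end{proof}

\section{Proof of Proposition \ref{prop:generic}}\label{sec:generic}

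Suppose that the statement fails. Let $k$ be the smallest integer for which $\Supp T_1^k(F)$ has a dense irreducible component $W$ containing $V^k$. Since $T_1^1(F)=0$, we have $k\geq2$. Put $e=\dim V$ and $r=r(W)$.

\begin{claim}\label{cl:nonflat}
$p_a(W)\subset\Sigma_1$ for $a=1,\ldots,k$.
\end{claim}

\begin{proof}
By symmetry we may take $a=k$. Let $p'$ be the projection that forgets the last factor. Consider a point $w\in W$ with $p'(w)\notin\Supp T_1^{k-1}(F)$. By Lemma \ref{lem:support} i), the complex formed from the first $k-1$ factors is, at $p'(w)$, a resolution of a module $N$. The stalk of $T_1^k(F)$ at $w$ is then $\aTor_1(N,\FF_{p_k(w)})$. This stalk is nonzero, so $p_k(w)\in\Sigma_1$ by Remark \ref{rk:flat}.

Since $W$ is irreducible, either $p_k(W)\subset\Sigma_1$, or $p'(W)$ lies in an irreducible component of $\Supp T_1^{k-1}(F)$. Such a component would be dense and would contain $V^{k-1}$, contrary to the choice of $k$.
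\end{proof}

\begin{claim}\label{cl:rank}
$r\geq k+1$.
\end{claim}

\begin{proof}
The components of $\Sigma_1$ have rank less than $n$ by Lemma \ref{lem:rank}, and their fibres have dimension at most $e$. So $\dim\Sigma_1<n+e$. By Lemma \ref{lem:g}, there is a nonzero $g\in R$ such that the nonempty fibres of $\Sigma_1$ over $\{g\neq0\}$ have dimension at most $e-1$. As $W$ is dense, $g$ is nonzero at a general point of $W$. Claim \ref{cl:nonflat} then gives
\[
\dim W-r\leq k(e-1).
\]
On the other hand, $W$ is irreducible and contains $V^k$ strictly, so $\dim W\geq ke+1$.
\end{proof}

Let $j_1,\ldots,j_k$ be the integers of Lemma \ref{lem:excess}, and let $j=j_a$ be the largest of them. We have $j\geq1$ by Claim \ref{cl:nonflat}. Lemma \ref{lem:support} ii), Lemma \ref{lem:excess} and Claim \ref{cl:rank} give
\[
1\leq\e(W)\leq kj-(n-r)\leq(r-1)j-(n-r),
\]
that is, $(j+1)(r-1)\geq n$. Let $A$ be an irreducible component of $\Sigma_j$ containing $p_a(W)$. Then $A$ is dense and $r(A)\geq r\geq3$, so $(j+1)(r(A)-1)\geq n$. This contradicts $(*)$. \qed

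\begin{remark}\label{rk:limit}
Condition $(*)$ cannot be dropped from Proposition \ref{prop:generic}, already for $n=4$. For the algebra $S$ of \S\ref{ssec:example} with $i=1$, the germ $V$ is the $v$-axis, and $V^2$ lies in the dense component $\{s+(v+v')t=0\}$ of $\Supp T_1^2(S)$. This algebra is not a counterexample to question II), by Lemma \ref{lem:open}. By Theorem \ref{thm:star} and Lemma \ref{lem:rank}, a counterexample with $n=4$ would need to have a dense associated germ of rank $3$.
\end{remark}

\end{document}
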